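\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}
\title{Rank and the probability of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson proved that if $\omega$ is a state of $M_n(\mathbb C)$ and $r\leq\rank\omega/2$, then a random extension of $\omega$ to a state of rank $r$ of $M_m(\mathbb C)\otimes M_n(\mathbb C)$ is almost surely entangled. We prove this in one paragraph, for every extension of rank less than $\rank\omega$, from the fact that a spanning set of vectors contains a basis.

Separately, we find all the ranks for which Arveson's conclusion holds. Let $\omega$ be faithful, $2\leq n\leq m$, and $c=(m-1)(n-1)+1$. Then entanglement is almost sure precisely when $r<c$, or when $r=c$ and $\binom{m+n-2}{n-1}<c^2$.
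\end{abstract}
\maketitle

\section{Introduction}\label{S:in}

Let $H$ and $K$ be Hilbert spaces of finite dimensions $n\leq m$. A state $\rho$ of $\mathcal B(K\otimes H)$ is \emph{separable} if it lies in the convex hull of the product states $\sigma\otimes\tau$, and \emph{entangled} otherwise. It \emph{extends} a state $\omega$ of $\mathcal B(H)$ if $\rho(\mathbf 1\otimes b)=\omega(b)$ for all $b$. Write $E^r(\omega)$ for the set of extensions of $\omega$ of rank at most $r$.

In \cite{Arv}, Arveson put a natural probability measure $P^{r,\omega}$ on $E^r(\omega)$. His main result \cite[Theorem 9.1]{Arv} says that the entangled states have probability $1$ when $1\leq r\leq\rank\omega/2$. He proved it by using an invariant built from exterior products of operators to trap the separable states in a proper real-analytic subvariety. Our first purpose is to give a very short proof of the following stronger form of that result.

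\begin{thm}\label{inThm1}
Let $\omega$ be any state of $\mathcal B(H)$ and let $1\leq r<\rank\omega$. Then every state in $E^r(\omega)$ is entangled. In particular, if $1\leq r\leq\rank\omega/2$, the entangled states have probability $1$ in $(E^r(\omega),P^{r,\omega})$.
\end{thm}

The whole proof is in Section \ref{S:sr}. It uses no cited result and nothing from the later sections.

Those sections have a second purpose. For faithful $\omega$, Arveson defined $\nu(n,m)$ as the greatest integer such that entanglement is almost sure at all ranks up to $\nu(n,m)$. His results give $[n/2]\leq\nu(n,m)<mn$, and he asked for better estimates \cite[Remark 12.3]{Arv}. We find the exact value.

\begin{thm}\label{inThm2}
Let $2\leq n\leq m$, let $\omega$ be a faithful state of $\mathcal B(H)$, and put
$$
c=(m-1)(n-1)+1,\qquad d=\binom{m+n-2}{n-1}.
$$
For $1\leq r\leq mn$, the probability of entanglement in $(E^r(\omega),P^{r,\omega})$ is $1$ if and only if either $r<c$, or $r=c$ and $d<c^2$. Thus $\nu(n,m)=c$ when $d<c^2$, and $\nu(n,m)=c-1$ otherwise.
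\end{thm}

\begin{rem}[Terminology and conventions]
The \emph{rank} of a state $\rho$ is the rank of its density operator, or equivalently the least rank of a projection $p$ with $\rho(p)=1$. A \emph{product vector} is a vector $\xi\otimes\eta$ with $\xi\in K$, $\eta\in H$. We write $\zeta\zeta^*$ for the operator $\langle\,\cdot\,,\zeta\rangle\zeta$.
\end{rem}

\begin{rem}[Earlier proofs]
The statement of Theorem \ref{inThm1} is not new. It amounts to a rank inequality of Horodecki, Smolin, Terhal and Thapliyal \cite[Theorem 1]{HSTT}, which Ruskai and Werner \cite{RW} brought to bear on Arveson's problem. We know two earlier proofs of that inequality. The one in \cite{HSTT} conjugates $\rho$ so that its marginal becomes tracial, estimates the largest eigenvalue, and invokes the reduction criterion for separability; it also gives distillability. A shorter one is contained in \cite[Example 2]{CD}, which follows \cite[Lemma 3]{HLVC}. There one decomposes $\rho$ into product vectors, finds a vector $\xi\in K$ orthogonal to none of their first factors, computes the compression of the density operator to $\xi\otimes H$, and compares the result with the density operator of $\omega$.

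Our proof starts from the same decomposition, but it needs no vector in general position and no compression, and it computes no density operator. Since the argument of \cite{CD} is already brief, this saving is a modest one. The ingredients that remain are familiar. The first step is the range criterion of \cite{Hor}, and linearly independent vectors are selected from a product decomposition, for a different purpose, in \cite[Lemma 8]{HSR}. Closest in outline is \cite[Remark 9.3]{Arv}, whose idea Arveson credits to a referee. It uses Carath\'eodory's theorem to represent $\rho$ with $r^2$ product vectors, and so reaches the ranks $r<\sqrt n$. The point here is that the selected vectors need not represent $\rho$. They need only span its support, and $r$ vectors suffice for that.
\end{rem}

\begin{rem}[Related results on the critical rank]
The case $r<c$ of Theorem \ref{inThm2} is essentially due to Lockhart \cite{Lock}. It also follows from the work of Walgate and Scott \cite{WS} on random subspaces, as noted in \cite{RW}. The paper \cite{RW} itself treats $r\leq m$ with differently constructed measures, and this includes $r=c$ when $n=2$. The case $r=mn$ is \cite[Theorem 10.1]{Arv}. We know of no earlier treatment of the remaining cases.
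\end{rem}

\section{Entangled states of small rank}\label{S:sr}

We show that a separable extension of $\omega$ has rank at least $\rank\omega$.

\begin{proof}[Proof of Theorem \ref{inThm1}]
Let $\rho$ be a separable extension of $\omega$. Every state of $\mathcal B(K)$ or $\mathcal B(H)$ is a convex combination of vector states, so
$$
\rho(x)=\sum_{k=1}^s\langle x\zeta_k,\zeta_k\rangle,\qquad \zeta_k=\xi_k\otimes\eta_k.
$$
For a projection $p$ we have $1-\rho(p)=\sum_k\|\zeta_k-p\zeta_k\|^2$, so $\rho(p)=1$ exactly when $p$ fixes every $\zeta_k$. Hence the span of the $\zeta_k$ has dimension $\ell=\rank\rho$. Renumber them so that $\zeta_1,\dots,\zeta_\ell$ is a basis of that span, and let $q$ be the projection of $H$ onto the span of $\eta_1,\dots,\eta_\ell$. Then $\mathbf 1\otimes q$ fixes the basis, and with it every $\zeta_k$. Therefore $\omega(q)=\rho(\mathbf 1\otimes q)=1$, and
\[
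\rank\omega\leq\rank q\leq\ell=\rank\rho.\qedhere
\]
\end{proof}

This completes the proof of Arveson's theorem. The rest of the paper concerns Theorem \ref{inThm2} only, and we keep its hypotheses and notation.

\section{Passage to Lebesgue measure}\label{S:lm}

In this section we remove $\omega$ from the problem and settle the ranks $r<c$.

We first recall the definition of $P^{r,\omega}$. The tuples $v=(v_1,\dots,v_r)$ of operators $H\to K$ with $\sum_k v_k^*v_k=\mathbf 1$ are the isometries of $H$ into $K^{\oplus r}$. They carry a unique probability measure $\mu$ invariant under the unitary group of $K^{\oplus r}$. Fix $\xi_\omega\in H\otimes H$ with $\omega(b)=\langle(\mathbf 1\otimes b)\xi_\omega,\xi_\omega\rangle$ for all $b$, and let $\rho_v$ be the state with density operator $\sum_k\zeta_k\zeta_k^*$, where $\zeta_k=(v_k\otimes\mathbf 1)\xi_\omega$. Then $P^{r,\omega}$ is the image of $\mu$ under $v\mapsto\rho_v$.

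Call an operator on $K\otimes H$ \emph{separable} if it is a finite sum of terms $\zeta\zeta^*$ in which each $\zeta$ is a product vector. Its range is then the span of those vectors. The separable states form the convex hull of a compact set in a finite dimensional space, hence a compact set, and so
$$
S_r=\{Z\in\mathcal B(\mathbb C^r,K\otimes H): ZZ^*\text{ is separable}\}
$$
is closed. The next lemma uses a standard Gaussian model for random isometries; compare \cite{BCSZ}.

\begin{lem}\label{lmLem1}
The probability of entanglement in $(E^r(\omega),P^{r,\omega})$ is $1$ if and only if $S_r$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_r:H\to K$ be independent standard complex Gaussian matrices. Since $m\geq n$, the operator $h=(\sum_k g_k^*g_k)^{-1/2}$ exists almost surely. A unitary of $K^{\oplus r}$ applied to $(g_1,\dots,g_r)$ changes neither the distribution of that tuple nor $h$. Hence $v=(g_1h,\dots,g_rh)$ has distribution $\mu$.

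Let $(e_j)$ be an orthonormal basis of $H$, put $\Omega=\sum_j e_j\otimes e_j$, and write $\xi_\omega=(\mathbf 1\otimes a)\Omega$. The operator $a$ is invertible, because $aa^*$ is the density operator of $\omega$. If $h^{\mathsf T}$ denotes the transpose of $h$, then
$$
(g_kh\otimes\mathbf 1)\xi_\omega=(\mathbf 1\otimes ah^{\mathsf T})(g_k\otimes\mathbf 1)\Omega.
$$
So $\rho_v$ has density operator $(\mathbf 1\otimes ah^{\mathsf T})ZZ^*(\mathbf 1\otimes ah^{\mathsf T})^*$, where $Z$ is the standard Gaussian matrix with columns $(g_k\otimes\mathbf 1)\Omega$. Both $\mathbf 1\otimes ah^{\mathsf T}$ and its inverse preserve product vectors, so $\rho_v$ is separable if and only if $Z\in S_r$. Finally, Gaussian measure and Lebesgue measure have the same null sets.
\end{proof}

The following dimension count is essentially that of \cite{Lock}.

\begin{prop}\label{lmProp1}
If $r<c$, then $S_r$ has measure zero.
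\end{prop}

\begin{proof}
If $Z\in S_r$, then $\ran Z=\ran ZZ^*$ has a basis of at most $r$ product vectors. Hence $Z=YT$, where $T\in M_r(\mathbb C)$ and the $r$ columns of $Y$ are nonzero product vectors $\xi_k\otimes\eta_k$. By absorbing scalars into $T$, we can give each $\xi_k$ and each $\eta_k$ a coordinate equal to $1$. Thus $S_r$ is covered by finitely many polynomial images of a complex vector space of dimension $r(m+n-2)+r^2$. Since $m+n-2=mn-c$, this is less than the dimension $rmn$ of $\mathcal B(\mathbb C^r,K\otimes H)$.
\end{proof}

\section{Separable states of large rank}\label{S:lr}

We now show that separability has positive probability at all ranks above $c$.

\begin{prop}\label{lrProp1}
If $c<r\leq mn$, then $S_r$ has nonempty interior.
\end{prop}

The proof uses product vectors in $\ran Z$ that survive small changes of $Z$. Say that $u\in\mathbb C^r$ is \emph{regular} for $Z$ if $Zu$ is a nonzero product vector $\xi\otimes\eta$ and
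\begin{equation}\label{lrEq1}
\ran Z+\xi\otimes H+K\otimes\eta=K\otimes H.
\end{equation}
The following is a version with parameters of the convexity argument used for \cite[Theorem 10.1]{Arv}.

\begin{lem}\label{lrLem1}
Suppose that some $Z_0$ has regular vectors $u_1,\dots,u_{r^2}$ such that the matrices $u_ku_k^*$ are linearly independent. Then $S_r$ has nonempty interior.
\end{lem}

\begin{proof}
Condition (\ref{lrEq1}) says that the map $(u,\xi,\eta)\mapsto Zu-\xi\otimes\eta$ has surjective derivative at the point in question. By the implicit function theorem there are continuous functions $u_k(Z)$, defined near $Z_0$, such that $u_k(Z_0)=u_k$ and $Zu_k(Z)$ is a product vector. Near $Z_0$, the matrices $u_k(Z)u_k(Z)^*$ remain a basis of the real space of self-adjoint $r\times r$ matrices.

The $u_k$ span $\mathbb C^r$, so $Q=\sum_k u_ku_k^*$ is positive and invertible. Expand it as
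$$
Q=\sum_k\lambda_k(Z)\,u_k(Z)u_k(Z)^*.
$$
The $\lambda_k$ are continuous and equal to $1$ at $Z_0$, hence positive on an open neighborhood $U$ of $Z_0$. For $Z\in U$ the operator $ZQZ^*$ is therefore separable, and $S_r$ contains the open set $UQ^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lrProp1}]
The hypothesis on $r$ can be rewritten as
$$
1+(m-2)(n-1)\leq r-n\leq(m-1)n.
$$
So there are integers $0=a_1<a_2<\dots<a_m=r-n$ with $a_2\leq n$ and $a_i-a_{i-1}\in\{n-1,n\}$ for $i\geq3$. Regard vectors of $K\otimes H$ as arrays $(x_{ij})$, $1\leq i\leq m$, $0\leq j<n$, and define
$$
Z_0(f_0,\dots,f_{r-1})=(f_{a_i+j}),\qquad u(t)=(1,t,\dots,t^{r-1}).
$$
Then $Z_0u(t)=(t^{a_i}t^j)$ is a product vector for every $t\in\mathbb C$.

We claim that $u(t)$ is regular for $Z_0$ when $t\neq0$. After the $(i,j)$ entry is divided by $t^{a_i+j}$, condition (\ref{lrEq1}) says that any array can be brought to the form $(f_{a_i+j})$ by adding constants to its rows and columns. Since $a_{i+2}-a_i\geq n$, two positions with the same value of $a_i+j$ must lie in adjacent rows. An array therefore has the required form exactly when
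\begin{align*}
x_{1,j}&=x_{2,j-a_2}&&\text{for } a_2\leq j<n,\\
x_{i,0}&=x_{i-1,n-1}&&\text{for those } i\geq3 \text{ with } a_i-a_{i-1}=n-1.
\end{align*}
Enforce the first group of equations by adding constants to the columns $a_2,\dots,n-1$ in turn. Then enforce the second by adding constants to the rows $3,\dots,m$ in turn. No step disturbs an equation enforced earlier, so the claim holds.

The entries $t^k\bar t^{\,l}$ of $u(t)u(t)^*$ are linearly independent functions on $\mathbb C\setminus\{0\}$. Hence these matrices span $M_r(\mathbb C)$, and Lemma \ref{lrLem1} applies.
\end{proof}

\section{The borderline rank}\label{S:br}

It remains to treat $r=c$. A general subspace of this dimension contains just $d$ lines of product vectors, and the outcome depends on whether that is enough to supply the $r^2$ vectors of Lemma \ref{lrLem1}. Here we use classical facts about the Segre variety $\Sigma$ of product lines, which are stated in Appendix \ref{S:a1}.

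\begin{prop}\label{brProp1}
If $r=c$ and $d<r^2$, then $S_r$ has measure zero.
\end{prop}

\begin{proof}
By Theorem \ref{a1Thm1}(i), almost every $Z$ is injective and has exactly $d$ product lines in its range, spanned by $Zu_1,\dots,Zu_d$, say. Fix such a $Z$. Since $d<r^2$, there is a nonzero self-adjoint matrix $W$ with $\tr(Wu_ku_k^*)=0$ for all $k$.

Suppose that $T\in M_r(\mathbb C)$ and $ZT\in S_r$. The product vectors in a decomposition of $ZTT^*Z^*$ lie in $\ran Z$, so by injectivity $TT^*$ is a linear combination of the $u_ku_k^*$. Hence $\tr(WTT^*)=0$. This is a nontrivial real polynomial equation, so such $T$ form a null set. By Fubini's theorem there is an invertible $T$ for which $\{Z:ZT\in S_r\}=S_rT^{-1}$ is null, and then $S_r$ is null.
\end{proof}

\begin{prop}\label{brProp2}
If $r=c$ and $d\geq r^2$, then $S_r$ has nonempty interior.
\end{prop}

We need a lemma on determinants. Put $N=r^2$, and for $N$-tuples $x,y$ of vectors in $\mathbb C^r$ let
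$$
D(x;y)=\det(x_1\otimes y_1,\dots,x_N\otimes y_N).
$$

\begin{lem}\label{brLem1}
Let $u$ and $w$ be $N$-tuples in $\mathbb C^r$, in each of which any $r$ vectors are linearly independent. Then $D(u';w')\neq0$ for some rearrangements $u'$ of $u$ and $w'$ of $w$.
\end{lem}

\begin{proof}
Let $I$ be the space of $SL_r(\mathbb C)$-invariant $N$-linear forms on $\mathbb C^r$. The forms in $I$ that vanish at every rearrangement of $u$ make up a subspace invariant under permutations of the variables. It does not contain
$$
\det(x_1,\dots,x_r)\det(x_{r+1},\dots,x_{2r})\cdots\det(x_{N-r+1},\dots,x_N),
$$
so it is zero by Theorem \ref{a1Thm3}. The same holds for $w$.

Now $D$ belongs to $I$ as a function of either tuple. If all the numbers $D(u';w')$ were zero, we would get first $D(\,\cdot\,;w')=0$ for every $w'$, and then $D(x;\,\cdot\,)=0$ for every $x$. That is impossible, since $\mathbb C^r\otimes\mathbb C^r$ has a basis of elementary tensors.
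\end{proof}

\begin{proof}[Proof of Proposition \ref{brProp2}]
Choose a subspace $L$ of dimension $r+1$ and the curve $C=\mathbb PL\cap\Sigma$ as in Theorem \ref{a1Thm1}(ii). Let $\mathcal O\subseteq\mathcal B(\mathbb C^r,L)$ be the open set of injective $Z$ for which the hyperplane $\mathbb P(\ran Z)$ of $\mathbb PL$ is transverse to $C$. Near any point of $\mathcal O$, the implicit function theorem gives holomorphic functions $u_1(Z),\dots,u_d(Z)$ such that the vectors $Zu_k(Z)$ represent the $d$ points of intersection.

Each $u_k(Z)$ is regular for $Z$. Indeed, if $Zu_k(Z)=\xi\otimes\eta$, the tangent space of $\Sigma$ at that point is the projectivization of $\mathcal T=\xi\otimes H+K\otimes\eta$. The two transversality conditions read $L+\mathcal T=K\otimes H$ and $\ran Z+(L\cap\mathcal T)=L$, and together they give (\ref{lrEq1}).

By Theorem \ref{a1Thm2}(i), we can choose $Z_0\in\mathcal O$ so that any $r$ of the vectors $u_k(Z_0)$ are independent. For $Z,W$ near $Z_0$, put $u(Z)=(u_1(Z),\dots,u_N(Z))$ and
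$$
F(Z,W)=D\bigl(u(Z);\overline{u(W)}\bigr).
$$
If $F(Z,Z)\neq0$ for some $Z$, then the matrices $u_k(Z)u_k(Z)^*$, $k\leq N$, are independent, and Lemma \ref{lrLem1} finishes the proof.

Suppose instead that $F(Z,Z)=0$ for all $Z$ near $Z_0$. Since $F$ is holomorphic in $Z$ and antiholomorphic in $W$, its power series at $(Z_0,Z_0)$ is then zero. The lines $\mathbb Cu_k(Z)$ continue analytically along every path in $\mathcal O$. The identity $F=0$ depends only on those lines, so it persists under continuation in $Z$ and in $W$ separately. Now $\mathcal O$ is a bundle over the space of transverse hyperplanes with connected fiber $GL_r(\mathbb C)$, so every loop of such hyperplanes based at $\mathbb P(\ran Z_0)$ lifts to a loop based at $Z_0$. By Theorem \ref{a1Thm2}(ii), these loops realize all permutations of the $d$ lines. It follows that $D(u';w')=0$ for all rearrangements $u'$ of $u(Z_0)$ and $w'$ of $\overline{u(Z_0)}$, contrary to Lemma \ref{brLem1}.
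\end{proof}

\begin{proof}[Proof of Theorem \ref{inThm2}]
In the cases listed, $S_r$ is null by Propositions \ref{lmProp1} and \ref{brProp1}. In all other cases it has positive measure by Propositions \ref{lrProp1} and \ref{brProp2}. Now apply Lemma \ref{lmLem1}.
\end{proof}

\section{Concluding remarks}\label{S:cr}

\begin{rem}[Sure and almost sure entanglement]
The range of $r$ in the first assertion of Theorem \ref{inThm1} cannot be enlarged. If $\sigma$ is a pure state of $\mathcal B(K)$, then $\sigma\otimes\omega$ is a separable extension of $\omega$ with the same rank as $\omega$. So for faithful $\omega$, the separable part of $E^r(\omega)$ is empty when $r<n$, is nonempty but null when $n\leq r\leq\nu(n,m)$, and has positive probability when $\nu(n,m)<r\leq mn$.
\end{rem}

\begin{rem}[Values of the critical rank]
Both alternatives of Theorem \ref{inThm2} occur. The first gives $\nu(2,m)=m$, $\nu(3,3)=5$ and $\nu(7,7)=37$. For $m=n=8$ one has $d=3432$ and $c^2=2500$, so the second gives $\nu(8,8)=49$.
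\end{rem}

\appendix
\section{Classical results used at the borderline rank}\label{S:a1}

The following results are needed only in Section \ref{S:br}. Varieties are complex. A property of \emph{general} subspaces is one that holds outside a proper algebraic subset of the Grassmannian, and hence almost everywhere.

Let $\Sigma\subseteq\mathbb P(K\otimes H)$ be the variety of lines spanned by product vectors. It is smooth and irreducible, lies in no hyperplane, and has dimension $m+n-2$ and degree $d$. The definition of degree and Bertini's theorems give the first statement below; see \cite[Lectures 17--19]{Har}, and also \cite[Section 3]{WS} for part (i).

\begin{thm}\label{a1Thm1}
\textup{(i)} For a general subspace $R\subseteq K\otimes H$ of dimension $c$, the set $\mathbb PR\cap\Sigma$ has exactly $d$ points.

\textup{(ii)} For a general subspace $L\subseteq K\otimes H$ of dimension $c+1$, the space $\mathbb PL$ meets $\Sigma$ transversally in a smooth irreducible curve of degree $d$ that spans $\mathbb PL$.
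\end{thm}

Next come the general position theorem and the monodromy lemma behind Harris's uniform position principle \cite[Chapter III, \S1]{ACGH}.

\begin{thm}\label{a1Thm2}
Let $C$ be an irreducible curve of degree $d$ that spans $\mathbb P^r$, $r\geq2$.

\textup{(i)} A general hyperplane meets $C$ transversally in $d$ points, any $r$ of which are linearly independent.

\textup{(ii)} Every permutation of those points is induced by a loop in the space of hyperplanes transverse to $C$.
\end{thm}

The last statement is the case of Schur--Weyl duality that belongs to the square Young diagram; see \cite[Lectures 6 and 15]{FH}.

\begin{thm}\label{a1Thm3}
The symmetric group on $r^2$ letters, permuting the variables, acts irreducibly on the space of $SL_r(\mathbb C)$-invariant $r^2$-linear forms on $\mathbb C^r$.
\end{thm}

\end{document}
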